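# Double-normal pairs: the asymptotics in every dimension and the exact maximum in three-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_d(n)$ and $N'_d(n)$ be the maximum numbers of double-normal and strict double-normal pairs among $n$ points in $\mathbb R^d$. For every $d\ge3$ we prove that both equal $\frac12(1-\frac1k)n^2+O(n)$, where $k$ is the largest integer with $k+\lceil\log_2k\rceil\le d$. The excess over the Turán number is bounded if $d=m+2^m$ for some integer $m$, and has order exactly $n$ otherwise. We also prove that $N_3(n)=N_3'(n)=\lfloor n^2/4\rfloor+4$ for all sufficiently large $n$.

## 1. Introduction

For distinct $x,y\in\mathbb R^d$, define the slab
$$S(x,y)=\{z:0\le\langle z-x,y-x\rangle\le|y-x|^2\}.$$
Two points $x,y$ of a finite set $V$ form a *double-normal pair* if $V\subset S(x,y)$. The pair is *strict* if $V\setminus\{x,y\}$ lies in the interior of the slab. The double-normal pairs are the edges of the *double-normal graph* of $V$. Martini and Soltan [7] asked for the maximum numbers $N_d(n)$ and $N_d'(n)$ of double-normal and strict double-normal pairs among $n$ points of $\mathbb R^d$.

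### Previous results

By the Erdős–Stone theorem, there are integers $k(d)\ge k'(d)$ with
$$N_d(n)=\tfrac12\Big(1-\tfrac1{k(d)}\Big)n^2+o(n^2),\qquad N'_d(n)=\tfrac12\Big(1-\tfrac1{k'(d)}\Big)n^2+o(n^2).$$
Pach and Swanepoel [8] proved that $\lceil d/2\rceil\le k'(d)\le k(d)\le d-1$ for $d\ge3$, and that $k'(d)\ge d-O(\log d)$. In particular, $N_3(n)=n^2/4+o(n^2)$.

Kupavskii [6] improved the upper bound to $k(d)\le\kappa(d)$, where
$$\kappa(d)=\max\{k\ge1:k\le2^{d-k}\}=\max\{k\ge 1:k+\lceil\log_2k\rceil\le d\}.$$
He also proved that $k'(k+m)\ge k$ whenever $\mathbb R^m$ contains $k$ points determining only acute angles. He thereby settled $d=4,5,7$. He left $d=6$ as the first open case, and asked whether the acute-set bound is sharp and whether $k(d)=k'(d)$ for all $d$.

Gerencsér and Harangi [4] constructed acute sets of size $2^{m-1}+1$ in $\mathbb R^m$, which is still the best general lower bound (see [5]). Together these results give
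$$\kappa(d)-1\le k'(d)\le k(d)\le\kappa(d).$$
Larger acute sets cannot close this gap in all dimensions, since an acute set in $\mathbb R^m$, $m\ge2$, has fewer than $2^m$ points [1].

### New results

Let $T_k(n)=\frac12(1-\frac1k)n^2+O_k(1)$ be the number of edges of the balanced complete $k$-partite graph on $n$ vertices. Throughout, $d\ge3$ is fixed and
$$k=\kappa(d),\qquad m=d-k,\qquad q=2^m-k .$$
Thus $k\ge2$, $m\ge1$ and $q\ge0$. We have $q=0$ exactly when $d$ has the form $j+2^j$, that is, for $d=3,6,11,20,\dots$.

**Theorem 1.** For every $d\ge3$,
$$T_k(n)\le N_d'(n)\le N_d(n)\le T_k(n)+O_d(n).$$
In particular, $k(d)=k'(d)=\kappa(d)$.

For example, $k(6)=k'(6)=4$. This answers both of Kupavskii's questions: the two parameters always agree, and the acute-set bound is not sharp.

The next theorem determines the order of the error term.

**Theorem 2.**

(a) If $q>0$, then $N'_d(n)\ge T_k(n)+qn/k-O_d(1)$. Hence $N_d(n)$ and $N'_d(n)$ are both $T_k(n)+\Theta_d(n)$.

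(b) If $q=0$, then $N_d(n)$ and $N'_d(n)$ are both $T_k(n)+O_d(1)$.

**Theorem 3.** For all sufficiently large $n$,
$$N_3(n)=N_3'(n)=\lfloor n^2/4\rfloor+4 .$$

Some restriction on $n$ is needed, since the cube gives $N_3(8)=28$. We do not obtain an explicit threshold.

Besides Ramsey's theorem, we use two published results. Call a set *non-obtuse* if $\langle y-x,z-x\rangle\ge0$ for all its points $x,y,z$.

* **Danzer–Grünbaum [1].** A non-obtuse set in $\mathbb R^r$ has at most $2^r$ points.
* **Erdős–Simonovits stability [2, 9].** Let $H$ be a fixed graph of chromatic number $k+1$. An $H$-free graph with $n$ vertices and at least $T_k(n)-o(n^2)$ edges can be made into a balanced complete $k$-partite graph by adding and deleting $o(n^2)$ edges.

Our construction places the classes on short arcs, each with its own extra dimension, as in [6, 8]. The new point is that these same dimensions can also be used to make the right angles of a cube acute. The perturbation that does this is modelled on [4]. Our upper bounds develop the use of almost collinear triples and limit directions in [6, 8].

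## 2. Constructions

A pair is a strict double-normal pair exactly when every triangle containing it has acute angles at both points of the pair.

**Lemma 4.** Let $p,e$ be orthonormal vectors and put $x(t)=(1-t^2/4)p+te$. Let $0<\gamma\le1$, and let $w\perp e$ satisfy $-1\le\langle p,w\rangle\le1-\gamma$. If $0<t\le\gamma s/8$ and $s^2\le2\gamma$, then the triangle $w\,x(s)\,x(t)$ has acute angles at $x(s)$ and $x(t)$.

*Proof.* For $\{\alpha,\beta\}=\{s,t\}$,
$$\langle x(\beta)-x(\alpha),w-x(\alpha)\rangle=(\beta-\alpha)\big(\lambda(\alpha+\beta)-\alpha\big),$$
where $\lambda=\frac14(1-\alpha^2/4-\langle p,w\rangle)\in[\gamma/8,1/2]$. Both factors are positive if $\alpha=t$, and both are negative if $\alpha=s$. ∎

### The lower bounds in Theorems 1 and 2

Write $\mathbb R^d=\mathbb R^m\oplus\mathbb R^k$. Let $p_1,\dots,p_{2^m}$ be the vertices of the cube $\{\pm m^{-1/2}\}^m$ in the first summand. Let $e_1,\dots,e_k$ be an orthonormal basis of the second summand. Given sizes $n_1,\dots,n_k$, put
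$$x_i(t)=(1-t^2/4)p_i+te_i,\qquad V_i=\{x_i(\varepsilon(8m)^{-j}):0\le j<n_i\}\qquad(i\le k).$$
Add the $q$ *extra points* $x_i(0):=p_i$, for $k<i\le2^m$.

We claim that, for small $\varepsilon>0$, every triple spans an acute triangle unless it lies in one $V_i$ or consists of three extra points.

First suppose that exactly two points of the triple lie in some $V_i$. The third point $w$ satisfies $w\perp e_i$ and $-1\le\langle p_i,w\rangle\le1-1/m$. Lemma 4 with $\gamma=1/m$ handles two of the angles. The angle at $w$ tends to $0$ with $\varepsilon$.

Now take $x_i(t),x_j(r),x_l(s)$ with distinct indices and $(r,s,t)\ne(0,0,0)$, and consider the angle at $x_i(t)$. The cube is non-obtuse. If $\angle p_jp_ip_l$ is acute, we are done by continuity. Otherwise it is right. Put
$$\alpha=1-\langle p_i,p_j\rangle>0,\qquad\beta=1-\langle p_i,p_l\rangle>0.$$
The right angle gives $\alpha+\beta=1-\langle p_j,p_l\rangle\le2$. Expanding,
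$$\langle x_j(r)-x_i(t),x_l(s)-x_i(t)\rangle=\frac\beta4r^2+\frac\alpha4s^2+\Big(1-\frac{\alpha+\beta}4\Big)t^2+O\big(\max(r,s,t)^4\big).$$
This is positive for small $\varepsilon$, which proves the claim.

Thus every point of $V_i$ forms a strict double-normal pair with every point outside $V_i$. Omitting the extra points gives $N_d'(n)\ge T_k(n)$. Including them gives
$$N'_d(n)\ge T_k(n-q)+q(n-q)=T_k(n)+qn/k-O_d(1).$$

### The lower bound in Theorem 3

Let $n\ge5$. Put
$$B=\{(1-t^2/4,0,t):t=\varepsilon8^{-j},\ 0\le j<\lfloor n/2\rfloor\},$$
$$a=(-1,0,0),\qquad x^\pm=(0,\pm h,0).$$

First take $h=1$ and $\varepsilon$ small. Then every triangle meeting both $B$ and $\{a,x^+,x^-\}$ is acute. For triangles with two vertices in $B$, this follows from Lemma 4 with $\gamma=1$, as above. For $b=(1-t^2/4,0,t)\in B$ we have
$$\langle x^+-b,x^--b\rangle=t^2/2+t^4/16>0,\qquad\langle a-x^\pm,b-x^\pm\rangle=t^2/4>0,$$
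and the other angles of $bx^+x^-$ and $bax^\pm$ are close to $\pi/4$.

Next decrease $h$ slightly. These triangles remain acute, and $ax^+x^-$ becomes acute.

Finally replace $a$ by
$$Y=\{(-1+s^2/4,s,0):s=\varepsilon'8^{-j},\ 0\le j<\lceil n/2\rceil-2\},$$
with $\varepsilon'>0$ sufficiently small, and put $A=Y\cup\{x^+,x^-\}$. By continuity and Lemma 4, every triangle meeting both $A$ and $B$ is acute. So is every triangle $yx^+x^-$ with $y\in Y$.

Hence all $\lfloor n^2/4\rfloor$ pairs between $A$ and $B$ are strict double-normal pairs. So are the following four:

* a diameter pair of $B$;
* $x^+x^-$;
* $x^+y_{\min}$ and $x^-y_{\max}$, where $y_{\min},y_{\max}\in Y$ have the smallest and largest parameter $s$.

For $x^+y_{\min}$, it remains to check triangles with third vertex $y\in Y$. The angle at $x^+$ is small. The angle at $y_{\min}$ is acute because the direction of $y-y_{\min}$ is close to $(0,1,0)$, while $x^+-y_{\min}$ is close to $(1,h,0)$. The pair $x^-y_{\max}$ is treated in the same way. Therefore $N'_3(n)\ge\lfloor n^2/4\rfloor+4$.

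## 3. The upper bound in Theorem 1

In a double-normal graph, let $\Gamma(X)$ denote the set of vertices adjacent to every point of $X$. Two facts follow directly from the definitions:
$$\Gamma(\{x,y\})\subset S(x,y),\tag{1}$$
$$z,w\in S(x,y)\ \Longrightarrow\ |\langle z-w,x-y\rangle|\le|x-y|^2.\tag{2}$$

### Rich points

Let $L\ge2$ be an integer. A point $b\in X$ is *$L$-rich in $X$* if there are $c,a_1,\dots,a_L\in X\setminus\{b\}$ with
$$\angle a_ibc\ge\pi-1/L\quad(i\le L),\qquad|a_{i+1}-b|\ge L|a_i-b|\quad(i<L).$$
We call the $a_i$ *witnesses*. The property is preserved when $X$ is enlarged. The next lemma strengthens the classical fact that large sets contain almost straight angles (see [3]).

**Lemma 5.** There is a constant $C(d,L)$ such that all but at most $C(d,L)$ points of any finite $X\subset\mathbb R^d$ are $L$-rich in $X$.

*Proof.* It suffices to show that every sufficiently large set $Y$ has a point that is $L$-rich in $Y$. We can then apply this to the set of points that are not $L$-rich in $X$.

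Partition the unit sphere into finitely many sets of angular diameter at most $1/L$. Order $Y$, and colour each pair by the part containing the direction from its earlier to its later point. Ramsey's theorem gives a long sequence in which any two vectors $y_j-y_i$ $(i<j)$ make an angle of at most $1/L$.

Now colour the triples $i<j<l$ according to whether $|y_j-y_i|\le|y_l-y_j|$. Apply Ramsey's theorem again, and reverse the order if necessary. We get a long sequence in which this inequality always holds.

Put $c=y_1$ and $b=y_2$. For $j\ge3$ we have $\angle y_jbc\ge\pi-1/L$ and
$$|y_{j+1}-b|^2\ge|y_j-b|^2+|y_{j+1}-y_j|^2\ge2|y_j-b|^2 .$$
Taking every $2L$-th term gives the witnesses. ∎

### Limits

From now on we consider sequences of configurations indexed by $\nu=1,2,\dots$, and suppress the index. Thus a "point" is a choice of one point for each $\nu$.

Limits and the symbols $o,O$ are taken along a fixed nonprincipal ultrafilter, and statements need hold only for a set of indices in the ultrafilter. This replaces repeated passage to subsequences. Every bounded sequence converges, and positive sequences $f,g$ always satisfy $f=o(g)$ or $g=O(f)$. An estimate proved for an arbitrary point holds uniformly, since we may choose the worst point for each $\nu$.

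For a nonzero vector $v$, put $\operatorname{dir}v=\lim v/|v|$. For a set $Q$ of fixed cardinality, let $W(Q)$ be the linear span of the vectors $\operatorname{dir}(x-y)$ over distinct $x,y\in Q$. The next lemma is essentially due to Kupavskii [6].

**Lemma 6.** If $Q$ is non-obtuse, then $|Q|\le2^{\dim W(Q)}$.

*Proof.* Use induction on $|Q|$, the case $|Q|=1$ being trivial. Normalize $Q$ to contain $0$ and have diameter $1$. The limits of its points form a non-obtuse set $P$ with $|P|\ge2$. The differences of $P$ span a subspace $W_0\subset W(Q)$, and $|P|\le2^{\dim W_0}$ by Danzer–Grünbaum.

Group the points of $Q$ according to their limits. If $x\ne y$ are in the same group, then $Q$ lies in $S(x,y)$, whose width tends to $0$. Hence $\operatorname{dir}(x-y)\perp W_0$. Each group $Q'$ therefore satisfies $W(Q')\subset W(Q)\cap W_0^\perp$. By induction, $|Q'|\le2^{\dim W(Q)-\dim W_0}$, and the lemma follows. ∎

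Call $b$ *rich in $X$* if it is $L$-rich in $X$ with $L=L_\nu\to\infty$. By Lemma 5, such a point exists whenever $|X|\to\infty$. Fix $c$ and the witnesses, and call $u=\operatorname{dir}(b-c)$ the *axis* of $b$. Every choice of a witness $a$ has $\operatorname{dir}(a-b)=u$.

Call two lengths *separated* if their ratio tends to $0$ or $\infty$. Given a fixed number of positive lengths, we can choose a witness $a$ with $|a-b|$ separated from all of them. Indeed, a given length is within a factor less than $\sqrt L$ of at most one $|a_i-b|$.

**Lemma 7.** In a double-normal graph, let $b$ be rich in $X$ with axis $u$.

(i) If $y,z\in\Gamma(X)\cup\{b\}$ are distinct, then $u\perp\operatorname{dir}(y-z)$.

(ii) Let $b'$ be rich in $X'$ with axis $u'$. If $b'\in\Gamma(X)$ and $b\in\Gamma(X')$, then $u\perp u'$.

*Proof.* (i) Choose a witness $a$ with $|a-b|$ separated from $|y-z|$. By (1), $y,z\in S(a,b)$. Also $a,b\in S(y,z)$: this follows from (1) if $y,z\in\Gamma(X)$, and otherwise $yz$ is an edge. By (2),
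$$|\langle a-b,y-z\rangle|\le\min(|a-b|^2,|y-z|^2).$$
Divide by $|a-b||y-z|$ and take the limit.

(ii) Let $v\in X\setminus\{b\}$ and $v'\in X'\setminus\{b'\}$. Since $bv'$ is an edge and $b'\in S(b,v)$,
$$\langle v-b,v'-b'\rangle=\langle v-b,v'-b\rangle-\langle v-b,b'-b\rangle\ge-|v-b|^2.$$
By symmetry, the left side is also at least $-|v'-b'|^2$. So if these two lengths are separated, then $\langle\operatorname{dir}(v-b),\operatorname{dir}(v'-b')\rangle\ge0$.

Let $a_1$ and $c$ be as in the definition of richness of $b$. Choose a witness $v'$ of $b'$ with $|v'-b'|$ separated from both $|a_1-b|$ and $|c-b|$. Taking $v=a_1$ and $v=c$ gives $\langle\pm u,u'\rangle\ge0$. ∎

**Corollary 8.** Let $Q$ be a clique of fixed size in a double-normal graph in $\mathbb R^d$. If $r$ of its vertices $b$ are rich in $\Gamma(Q\setminus\{b\})$, then $|Q|\le2^{d-r}$.

*Proof.* By Lemma 7, the $r$ axes are orthonormal and orthogonal to $W(Q)$. A clique is non-obtuse, so Lemma 6 applies. ∎

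### Counting cliques

The definition of $k$ gives $k+1>2^{d-k-1}$. Hence there is a fixed $L=L(d)$ with the following property: every $(k+1)$-clique $Q$ in every double-normal graph in $\mathbb R^d$ has a vertex $b$ that is not $L$-rich in $\Gamma(Q\setminus\{b\})$. Otherwise a sequence of counterexamples with $L\to\infty$ would contradict Corollary 8.

Let $C=C(d,L)\ge1$. Take any double-normal graph on $n$ vertices, and let $c_j$ be its number of $j$-cliques. Each $(k+1)$-clique arises from a $k$-clique $R$ by adding a point of $\Gamma(R)$ that is not $L$-rich in $\Gamma(R)$. By Lemma 5,
$$c_{k+1}\le Cc_k.\tag{3}$$

Suppose that all degrees exceed $(1-1/k)n+2C$. Then any set of at most $k$ vertices has more than $2kC$ common neighbours. Thus $c_k>0$ and $(k+1)c_{k+1}>2kCc_k$, contradicting (3).

So some vertex has degree at most $(1-1/k)n+2C$. Deleting a point preserves all double-normal pairs among the other points. Therefore
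$$N_d(n)\le N_d(n-1)+(1-1/k)n+2C .$$
Summing gives $N_d(n)\le T_k(n)+O_d(n)$. This completes the proofs of Theorems 1 and 2(a). ∎

## 4. Proof of Theorem 2(b)

In this section $k=2^m$ and $d=k+m$. Let $K_j(s)$ be the complete $j$-partite graph with classes of size $s$, and let $M_s$ be a matching with $s$ edges. The *join* $G\vee H$ is the disjoint union of $G$ and $H$ with all edges between them added.

**Lemma 9.** For some $s=s(d)$, no double-normal graph in $\mathbb R^d$ contains $K_1\vee K_k(s)$ or $M_s\vee K_{k-1}(s)$ as a subgraph.

*Proof.* Suppose that the first graph occurs with $s\to\infty$. Its apex, together with a rich point from each class, forms a clique. Corollary 8 gives $k+1\le2^{d-k}=k$, a contradiction.

Suppose that the second graph occurs with $s\to\infty$. Choose a rich point in each class of $K_{k-1}(s)$, and let $R$ be the set of these $k-1$ points. By Lemma 5, with $L\to\infty$ slowly enough that $C(d,L)<s$, some matching edge $xy$ has both ends rich in the vertex set of $M_s$. Let $u_x,u_y$ be their axes, and consider the clique $Q=R\cup\{x,y\}$.

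By Lemma 7, the axes of the points of $R$ are orthonormal. Their orthogonal complement $H$ has dimension $m+1$, and contains $W(Q)$, $u_x$ and $u_y$. The same lemma gives
$$u_x\perp W(R\cup\{x\}),\qquad u_y\perp W(R\cup\{y\}).$$
Since $xy$ is an edge, $\langle v-x,y-x\rangle\ge0$ for all vertices $v$. Both $u_x$ and $-u_x$ occur as $\operatorname{dir}(v-x)$, so $u_x\perp\operatorname{dir}(y-x)$. Likewise $u_y\perp\operatorname{dir}(y-x)$.

We claim that $u_x\perp W(Q)$, after exchanging $x$ and $y$ if necessary.

* If $m\ge2$, then $|R|=2^m-1>2^{m-1}$, so $\dim W(R)\ge m$ by Lemma 6. Both $u_x$ and $u_y$ lie in $H\cap W(R)^\perp$, which has dimension at most $1$. Hence $u_x=\pm u_y$, and the claim follows.
* If $m=1$, then $R=\{b\}$, and we may assume $|y-b|\ge|x-b|$. In $y-b=(y-x)+(x-b)$, both summands have length $O(|y-b|)$ and limit direction orthogonal to $u_x$. Hence $u_x\perp\operatorname{dir}(y-b)$, and the claim follows.

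Thus $\dim W(Q)\le m$ while $|Q|=2^m+1$, contradicting Lemma 6. ∎

Call a graph on $n$ vertices *dense* if its minimum degree is at least
$$n-\lceil n/k\rceil=T_k(n)-T_k(n-1).$$

**Lemma 10.** A dense double-normal graph in $\mathbb R^d$ with $n\to\infty$ vertices has a partition into $k$ parts of size $n/k+o(n)$, with at most $2s^2$ edges inside each part. Here $s$ is the constant of Lemma 9.

*Proof.* Apply the stability theorem with $H=K_1\vee K_k(s)$. It gives a balanced partition $U_1,\dots,U_k$ in which only $o(n^2)$ pairs from different parts are non-edges.

Suppose that a vertex has at least $\gamma n$ neighbours in every $U_i$, for a fixed $\gamma>0$. Choose $s$ of these neighbours at random in each $U_i$. With probability $1-o(1)$ they span a $K_k(s)$, contradicting Lemma 9. So every vertex has only $o(n)$ neighbours in some $U_i$. Assign each vertex to $V_i$, where $U_i$ is a part in which it has fewest neighbours.

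A vertex of $U_j$ assigned to $V_i$ with $i\ne j$ lies in $(1/k-o(1))n$ non-edges between different parts. There are therefore only $o(n)$ such vertices, and $|V_i\triangle U_i|=o(n)$. By the degree condition, every vertex of $V_i$ is adjacent to all but $o(n)$ vertices outside $V_i$.

Consequently, for any set of at most $2s$ vertices of $V_i$, we can greedily find a $K_{k-1}(s)$ in the other parts that is completely joined to it. By Lemma 9, the graph induced on $V_i$ has maximum degree less than $s$ and no matching of size $s$. So it has at most $2s^2$ edges. ∎

**Lemma 11.** Let $c$ be a constant. Suppose that, for all large $n$, every dense double-normal graph on $n$ points of $\mathbb R^d$ has at most $T_k(n)+c$ edges. Then $N_d(n)\le T_k(n)+c$ for all large $n$.

*Proof.* Put $f(n)=N_d(n)-T_k(n)$. If an extremal graph is not dense, deleting a vertex of minimum degree shows that $f(n)\le f(n-1)-1$. So $f(n)\le\max\{c,f(n-1)-1\}$ for all large $n$. This forces $f(n)\le c$ from some point on. ∎

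By Lemma 10, we may apply Lemma 11 with $c=2ks^2$. This proves Theorem 2(b). ∎

## 5. The upper bound in Theorem 3

Write $e(A)$ for the number of edges inside a vertex set $A$. We keep the limit conventions of Section 3.

**Proposition 12.** In a double-normal graph in $\mathbb R^3$, let $b$ be rich in a set $B_0$, let $b_1$ be its first witness, and put $t=|b_1-b|$. Let $A\subset\Gamma(B_0)$ satisfy $e(A)\ge2$. Then $e(A)\le3$, and $A$ is a union of three sets of diameter $o(t)$.

*Proof.* Translate so that $b=0$, and let $u$ be the axis of $b$. By Lemma 7(i),
$$\operatorname{dir}(w-w')\perp u\qquad\text{for all distinct }w,w'\in A\cup\{0\}.\tag{4}$$

**Step 1: an approximate rectangle.** The set $A$ contains a non-obtuse triple. Indeed, two edges with a common end form one. If two edges are disjoint, some end of the longer edge lies outside the open ball whose diameter is the shorter edge. That end forms a non-obtuse triple with the shorter edge.

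Since $0$ is adjacent to all of $A$, adding $0$ to this triple gives a non-obtuse set $Q$ of four points. By (4), $\dim W(Q)\le2$. We claim that we can write $Q=\{0,x,y,z\}$ and rescale the whole configuration so that
$$1=|z|\le|x|,\qquad\operatorname{dir}x\perp\operatorname{dir}z,\qquad\delta:=y-x-z\to0.\tag{5}$$

Consider the limit set $P$ from the proof of Lemma 6. If $|P|=4$, then $P$ is a planar non-obtuse set of four points, hence a rectangle, and (5) follows.

Otherwise, that proof shows that $\dim W_0=1$ and that there are two groups of two points. Their limit directions are parallel to each other and orthogonal to $W_0$. Label the groups $\{0,z\}$ and $\{x,y\}$ so that $\operatorname{dir}z=\operatorname{dir}(y-x)$. Since $Q$ is non-obtuse, (2) gives $\langle z,y-x\rangle\le\min(|z|^2,|y-x|^2)$. Hence $|y-x|/|z|\to1$, and (5) follows again.

We call $0,x,y,z$ the *corners*. Note that $|x|$ may tend to infinity. The vectors $\operatorname{dir}x,\operatorname{dir}z,u$ form an orthonormal basis.

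The four numbers
$$\langle x,z\rangle,\qquad\langle-x,y-x\rangle,\qquad\langle-z,y-z\rangle,\qquad\langle x-y,z-y\rangle$$
are nonnegative, and expanding shows that their sum is $|\delta|^2$. The first two add up to $-\langle x,\delta\rangle$. The first and third add up to $-\langle z,\delta\rangle$. Hence
$$|\langle x,z\rangle|,\ |\langle x,\delta\rangle|,\ |\langle z,\delta\rangle|\le|\delta|^2.\tag{6}$$
In particular, if $\delta\ne0$ then $\operatorname{dir}\delta=\pm u=\pm\operatorname{dir}b_1$. All corners lie in $S(0,b_1)$, so $|\langle\delta,b_1\rangle|\le2t^2$. It follows that
$$|\delta|=O(t).\tag{7}$$

We will repeatedly use the following observation.

> $(*)$ Let $g$ be a unit vector parallel to the difference of two distinct points of $A\cup\{0\}$. Then $\langle g,v\rangle=o(1)$ for at most one $v\in\{x,y,z\}$.

Indeed, if this held for two of them, it would hold for both $x$ and $z$ by (5). Then $\lim g$ would be orthogonal to $\operatorname{dir}x$, to $\operatorname{dir}z$ and, by (4), to $u$. This is impossible.

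In particular, no edge inside $A\cup\{0\}$ has length $o(1)$, because the slab of an edge contains all four corners.

**Step 2: every $w\in A$ is within $o(1)$ of $x$, $y$ or $z$.** Choose orthonormal coordinates with $z=(0,1,0)$ and $x=(\ell,x_2,0)$, where $\ell>0$. The third basis vector tends to $\pm u$. By (6),
$$x_2=o(1),\qquad \ell\ge1-o(1),\qquad \ell\delta_1=o(1).$$

Since $w\in S(0,z)\cap S(0,x)$, we have $w_2\in[0,1]$, and $w_1$ is within $o(1/\ell)$ of $[0,\ell]$. Therefore
$$\langle w,y\rangle=\ell w_1+w_2+\delta_3w_3+o(1).$$
As $0w$ is an edge, $\langle w,y\rangle\le|w|^2$. This gives
$$w_1(\ell-w_1)+w_2(1-w_2)\le2w_3^2+o(1).$$
The left side is at least $\sigma^2-o(1)$, where $\sigma$ is the distance from $(w_1,w_2)$ to $\{0,\ell\}\times\{0,1\}$. Thus some corner $v$ satisfies
$$|w-v|\le3|w_3|+o(1).$$
On the other hand, (4) and $v_3=o(1)$ give $|w_3|\le o(|w-v|)+o(1)$. Hence $|w-v|=o(1)$. Since $0w$ is an edge, $v\ne0$.

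So $A$ splits into three *clusters*, around $x$, $y$ and $z$.

**Step 3: $e(A)\le3$.** There is no edge inside a cluster, since it would have length $o(1)$.

Suppose that two distinct edges $wv$ and $w'v'$ join the same two clusters. We may assume that $w\ne w'$ lie in one cluster and $v,v'$ lie in the other. Put $g=(w'-w)/|w'-w|$. The two edges give
$$\langle g,v-w\rangle\ge0\ge\langle g,v'-w'\rangle.$$
These two inner products differ by $o(1)$, so both are $o(1)$. Also $0\in S(w,w')$ by (1), so $\langle g,w\rangle=o(1)$. Thus $\langle g,\cdot\rangle$ is $o(1)$ at the corners of both clusters, contradicting $(*)$.

So at most one edge joins each pair of clusters, and $e(A)\le3$.

**Step 4: the clusters have diameter $o(t)$.** Let $w\ne v$ lie in the cluster of the corner $v$. Write $w=v+\tau g$ with $|g|=1$ and $0<\tau=o(1)$. Suppose, for a contradiction, that $\tau$ is not $o(t)$. Then $|\delta|=O(\tau)$ by (7), so the three inner products in (6) are $o(\tau)$. Since $0\in S(v,w)$, we also have $\langle g,v\rangle=o(1)$.

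Let $v=x$. The edges $0z$ and $0w$ give, respectively,
$$0\le\langle w,z\rangle=\tau\langle g,z\rangle+o(\tau),$$
$$0\ge\langle w,y-w\rangle=\langle x+\tau g,\ z+\delta-\tau g\rangle=\tau\langle g,z\rangle+o(\tau).$$
So $\langle g,z\rangle=o(1)$, contradicting $(*)$. The case $v=z$ is the same with $x$ and $z$ exchanged.

Let $v=y$. The edge $0x$ gives
$$0\ge\langle w-x,x\rangle=\langle z+\delta+\tau g,x\rangle=\tau\langle g,x\rangle+o(\tau).$$
So $\langle g,x\rangle\le o(1)$, and likewise $\langle g,z\rangle\le o(1)$. Their sum is $\langle g,y-\delta\rangle=o(1)$. Hence both are $o(1)$, again contradicting $(*)$. ∎

*Proof of Theorem 3.* The lower bound was proved in Section 2. By Lemma 11, it suffices to rule out a sequence of dense double-normal graphs in $\mathbb R^3$ with $n\to\infty$ vertices and at least $\lfloor n^2/4\rfloor+5$ edges.

Given such a sequence, take the partition $A\cup B$ of Lemma 10. Let $\mu$ be the number of non-edges between $A$ and $B$. Since $|A||B|\le\lfloor n^2/4\rfloor$,
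$$5+\mu\le e(A)+e(B)\le4s^2.$$
So $\mu$ is bounded, and the sets $A_0=A\cap\Gamma(B)$ and $B_0=B\cap\Gamma(A)$ have sizes tending to infinity. Choose $a$ rich in $A_0$ and $b$ rich in $B_0$. Let $t_A$ and $t_B$ be their distances to their respective first witnesses.

Proposition 12 shows that $e(A)\le3$ and $e(B)\le3$. Their sum is at least $5$, so both are at least $2$. By Proposition 12 again, $A$ is a union of three sets of diameter $o(t_B)$.

Two of the first four witnesses of $a$ lie in the same one of these sets. Any two witnesses of $a$ are at distance at least $t_A$. Hence $t_A=o(t_B)$. Exchanging the roles of $A$ and $B$ gives $t_B=o(t_A)$, a contradiction. ∎

## References

1. L. Danzer and B. Grünbaum, Über zwei Probleme bezüglich konvexer Körper von P. Erdős und von V. L. Klee, *Math. Z.* 79 (1962), 95–99.
2. P. Erdős, Some recent results on extremal problems in graph theory, in *Theory of Graphs (Rome, 1966)*, Gordon and Breach, 1967, 117–123.
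3. P. Erdős and Z. Füredi, The greatest angle among $n$ points in the $d$-dimensional Euclidean space, *Ann. Discrete Math.* 17 (1983), 275–283.
4. B. Gerencsér and V. Harangi, Acute sets of exponentially optimal size, *Discrete Comput. Geom.* 62 (2019), 775–780.
5. B. Gerencsér and V. Harangi, An improved upper bound for acute sets, arXiv:2612.04183 (2026).
6. A. Kupavskii, The number of double-normals in space, *Discrete Comput. Geom.* 56 (2016), 711–726; arXiv:1412.4405.
7. H. Martini and V. Soltan, Antipodality properties of finite sets in Euclidean space, *Discrete Math.* 290 (2005), 221–228.
8. J. Pach and K. J. Swanepoel, Double-normal pairs in space, *Mathematika* 61 (2015), 259–272; arXiv:1404.0419.
9. M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968, 279–319.
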